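# D-branes in spherical space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $SU(2)_k$ WZW model divided by any finite group $\Gamma\subset SO(4)$ that acts freely, including the non-abelian subgroups of $SU(2)$. We classify the boundary conditions that reflect the left-moving Casimir algebra into the right-moving current algebra, without prescribing a gluing map or assuming rationality. Only two types exist: images of Cardy branes, and B-type branes wrapped on Seifert fibres. We resolve all fixed points, and compute the boundary states and the annulus amplitudes within each type.

## 1 Introduction

The lens space $SU(2)/\mathbb Z_{k_1}$ is an exact string background when $k_1$ divides the level $k$ [1]. Maldacena, Moore and Seiberg [2] found two kinds of branes in it: A-branes, which descend from conjugacy classes, and their T-duals, the B-branes. Bordalo and Wurtz [3] obtained the boundary states and annuli from the simple current formula of [4], applied to the product $PF\otimes U(1)$ of parafermions and a free boson. They left open the non-abelian quotients and their fixed points.

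Bordalo [5] extended the simple current description to all lens spaces. Other symmetry breaking WZW branes were constructed in [6, 7]. At $k=1$ the conformal boundary states of $SU(2)$ were classified in [8]. A general correspondence between boundary conditions and lines of the chiral algebra is given in [9]. To our knowledge, the branes of the non-abelian quotients have not been determined. Nor do we know of an intrinsic characterization of the A- and B-branes at general level, even on $SU(2)$.

A polyhedral group leaves no $PF\otimes U(1)$ subalgebra invariant, so a different starting point is needed. Let $V$ be the $\widehat{su}(2)_k$ chiral algebra and $\mathcal W=V^{SO(3)}$ its Casimir subalgebra. This subalgebra is not rational, but it survives in every quotient. We call a conformal boundary condition a *Casimir brane* if, on the boundary,
$$W(z)=\iota(W)(\bar z)\qquad\text{for all left-moving }W\in\mathcal W, \tag{1.1}$$
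where $\iota(W)$ is some $\Gamma$-invariant field of the right-moving copy of $V$. The map $\iota$ is not fixed in advance. Since $\mathcal W\subset PF\otimes U(1)$, all the branes of [3] are Casimir branes.

By a Hopf fibration we mean the fibration of $S^3$ by the orbits of a $U(1)$ acting from the right.

**Theorem.** *Let $k\ge3$, and let $\Gamma\subset SO(4)$ act freely on $S^3$, with $|\Gamma|$ dividing $k$. The elementary Casimir branes of $S^3/\Gamma$ are the following, with $0\le j\le k/2$.*

*(A) The images of the Cardy branes $j$, centred at any point. Such an image splits into two elementary branes exactly when $j=k/2$ and $|\Gamma|$ is even.*

*(B) For each $\Gamma$-invariant Hopf fibration and each fibre $\ell$, with stabilizer $\Gamma_\ell$, the B-branes $j$ wrapped once on $\ell/\Gamma_\ell$, with any Wilson line. Such a brane splits into two exactly when $j=k/2$ and $k/|\Gamma_\ell|$ is even.*

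Section 2 describes the bulk theories. Section 3 proves that no other type of Casimir brane exists. Section 4 completes the proof by resolving the fixed points, and computes the annuli. Section 5 discusses the geometry.

We do not classify boundary conditions that break $\mathcal W$ or reflect it into twisted sector fields. We also do not evaluate the annulus between an A-brane and a B-brane.

## 2 Spherical space forms as orbifold CFTs

**Conventions.** The irreducible $V$-modules are $H_j$, $j=0,\dots,k$, with weights $h_j=\frac{j(j+2)}{4(k+2)}$, modular matrix $S_{jl}$ and fusion rules $N_{jj'}^l$. Put $m=2J^3_0$ and $t(\theta)=\mathrm{diag}(e^{i\pi\theta},e^{-i\pi\theta})$.

For $\gamma=t(\theta)$, the twisted module $H_j^\gamma$ is obtained by the spectral flow $L_0\to L_0+\theta m/2+k\theta^2/4$. For other $\gamma\in SU(2)$ it is obtained by rotation. These are all the irreducible unitary twisted modules, and $H_j^{-\gamma}\cong H_{k-j}^\gamma$. Their characters satisfy [10]
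$$\mathrm{Tr}_{H_l}\big(\gamma\,\tilde q^{L_0-c/24}\big)=\sum_jS_{lj}\,\chi_j^\gamma(q), \tag{2.1}$$
where $q$ and $\tilde q$ are the open and closed string nomes. Torus correlators of currents transform in the same way.

**Framework.** We use the standard axioms of unitary boundary CFT. Boundary conditions obey the sewing constraints, have discrete open string spectra and finite $g$-factor $\mathsf g$, and do not alter the local algebras of bulk fields. An elementary boundary condition has a unique vacuum. We rely on three known results.

**(R)** For finite $K\subset SO(3)$, the algebra $V^K$ is rational in the sense of conformal nets [11, 12]. If an elementary boundary condition preserves a rational chiral algebra, its boundary fields form a simple Frobenius algebra in the representation category. This algebra determines the unitary bulk theory, together with that boundary condition, up to isomorphism [13].

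**(ADE)** For $V$ itself these theories are the ADE models. Their branes with standard gluing are the nodes of the Dynkin diagram [14]. The symmetries that fix all currents are the diagram automorphisms [15]. For $A_{k+1}$ and $E_6$ the non-trivial one is $(-1)^j$.

**(O)** Elementary branes of an orbifold correspond to orbits of elementary branes of the covering theory, together with an irreducible projective representation of the stabilizer. Orbifolding by a group of invertible $A$-bimodules replaces the algebra $A$ by the sum of these bimodules [16].

**Existence.** A finite symmetry can be gauged if and only if its anomaly in $H^4(B\Gamma,\mathbb Z)$ vanishes, and the choices then differ by $H^3(B\Gamma,\mathbb Z)$ [17]. The left and right $SU(2)$ have levels $k$ and $-k$. The anomaly of $SO(4)$ is therefore $\pm k$ times the Euler class $e$.

For a free action, the Gysin sequence reads
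$$0\to H^3(B\Gamma,\mathbb Z)\to H^3(S^3/\Gamma,\mathbb Z)=\mathbb Z\xrightarrow{\ |\Gamma|\ }\mathbb Z\xrightarrow{\ e\ }H^4(B\Gamma,\mathbb Z).$$
Thus $e$ has order $|\Gamma|$ and $H^3(B\Gamma,\mathbb Z)=0$. The CFT $S^3/\Gamma$ exists exactly when $|\Gamma|$ divides $k$, as flux quantization suggests, and it is then unique.

**Lens spaces.** We will need the cyclic case [1, 2, 5] explicitly. Identify $g\in SU(2)$ with its first column $(z_1,z_2)$. The lens space $L(n,p)$ is the quotient by
$$\gamma:(z_1,z_2)\mapsto(\omega z_1,\omega^pz_2),\qquad\omega=e^{2\pi i/n},$$
that is, by $g\mapsto t(\frac{1-p}n)\,g\,t(\frac{1+p}n)$. Put $r=k/n$. The rotations of $z_1$ and $z_2$ have charges $P=(m+\bar m)/2$ and $Q=(\bar m-m)/2$.

Spectral flow shifts the $U(1)$ charges and leaves the parafermions alone. A state in the sector twisted by $\gamma^s$ thus has parafermion labels $(l,\nu)$ and $(l,\bar\nu)$ with
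$$\nu=m+(p-1)rs,\qquad\bar\nu=\bar m+(p+1)rs. \tag{2.2}$$
As usual $\nu\in\mathbb Z_{2k}$, $\nu\equiv l \bmod 2$, and $(l,\nu)\sim(k-l,\nu+k)$. Modulo integers, the spin of this state is
$$\frac{m^2-\nu^2-\bar m^2+\bar\nu^2}{4k}=\frac sn\,(P+pQ+prs).$$
Level matching at $s=1$ and additivity under operator products show that
$$\gamma\ \text{ acts as }\ \omega^{P+pQ+prs}. \tag{2.3}$$

For general $\Gamma$, the order is even exactly when $-1\in\Gamma$. The sector twisted by $-1$ is $\bigoplus_jH_j\otimes\bar H_{k-j}$. Any $\gamma\in\Gamma$ generates a cyclic group together with $-1$, so we may use (2.3) with $s=n/2$. It follows that $\gamma$ acts on this sector by its $SO(4)$ rotation times
$$\varepsilon(\gamma)=(-1)^{k/\mathrm{ord}(\gamma)}. \tag{2.4}$$

## 3 The classification of Casimir branes

We begin with $\Gamma=1$. The A-branes are the translates of the Cardy branes. T-duality along a right $U(1)$ is an isomorphism $S^3/\mathbb Z_k\cong S^3$ that fixes the left currents. The B-branes are the images under it of the A-branes of $S^3/\mathbb Z_k$. Each is centred on a Hopf fibre and is invariant under the rotation along that fibre [2].

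Let $b,b'$ be elementary Casimir branes with the same map $\iota$, and let $\mathcal H_{bb'}$ be their open string space.

**Step 1: the open strings form twisted modules.** We adapt an argument familiar for finite groups [12].

On the Lorentzian strip $0\le\sigma\le\pi$, left-movers depend on $x=\tau+\sigma\in\mathbb R$ and right-movers on $y=\tau-\sigma$. The gluing at the two ends gives
$$W(x)=\iota(W)(x)=W(x+2\pi).$$
So $U=e^{2\pi iL_0}$ commutes with $\mathcal W$. If $0<x-y<2\pi$, then $(x,y)$ is an interior point of the strip, where left- and right-movers commute. Hence a left-mover $v(x)$ commutes with $W(y)$ unless $x\equiv y \bmod 2\pi$.

For a short interval $I$, let $\mathcal W(I)\subset V(I)$ be the local von Neumann algebras. The larger one is generated by the smaller one and an $SO(3)$-triplet of isometries [18]:
$$\Psi_a^*\Psi_b=\delta_{ab},\qquad\sum_a\Psi_a\Psi_a^*=1 .$$
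Two triplets in $V(I)$ are related by $\Psi'_a=w\Psi_a$, where $w=\sum_a\Psi'_a\Psi_a^*$ is a unitary in $\mathcal W(I)$.

A triplet just to the right of $I$ commutes with $V(I)$. Move it in small steps through the gap between $I$ and $I+2\pi$. Each step multiplies it by an element of $\mathcal W$ localized in the gap, and that element commutes with $V(I)$. Therefore all left-movers in the gap commute with $V(I)$.

Now define
$$M_{ab}=\Psi_a^*\,U\Psi_bU^{-1}.$$
Since $U$ commutes with $\mathcal W$, this does not depend on the triplet or on its position. In particular it commutes with $L_0$.

Given $I$, place the triplet just to the left of $I$. Then $U\Psi_bU^{-1}$ lies in the gap, so $M_{ab}$ commutes with $V(I)$. The $M_{ab}$ are thus central in the algebra of all left-movers. They can be diagonalized simultaneously, because the eigenspaces of $L_0$ are finite-dimensional.

On a joint eigenspace we have $U\Psi_bU^{-1}=\sum_a\Psi_aM_{ab}$, with $M$ a unitary matrix of numbers. The operators $\sum\Psi_a\Psi_a$ and $\sum\epsilon_{abc}\Psi_a\Psi_b\Psi_c$ lie in $\mathcal W(I)$ and so commute with $U$. This forces $M\in SO(3)$.

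The currents are therefore local at separations below $2\pi$, and periodic up to the rotation $M$. They obey the twisted affine algebra, and
$$\mathcal H_{bb'}=\bigoplus\mathsf n_{j\gamma}\,H_j^\gamma . \tag{3.1}$$

**Step 2: the twists form a finite group.** As $\tilde q\to0$, the annulus behaves as $\mathsf g_b\mathsf g_{b'}\tilde q^{-c/24}$. By (2.1), each module in (3.1) contributes $S_{j0}\,\tilde q^{-c/24}$, and $S_{j0}\ge S_{00}>0$. The sum is therefore finite and non-empty. Let $K_{bb'}\subset SO(3)$ be the set of twists that occur.

By Step 1 the currents continue through the boundary, with monodromy $g$ around a $g$-twisted boundary field. A loop around two insertions is the product of the loops around each. So operator products multiply the twists.

The product of two non-zero fields $\phi,\phi'$ cannot vanish. Indeed, by uniqueness of the vacuum, the leading term of $\langle\phi^*\phi\,\phi'\phi'^*\rangle$ as $\phi^*$ approaches $\phi$ is a non-zero product of two-point functions. Hence $K_{bb'}K_{b'b''}\subset K_{bb''}$.

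It follows that $K=K_{bb}$ and $K'=K_{b'b'}$ are finite groups, and that $K_{bb'}=Kg=gK'$ is a single coset.

**Step 3: the brane is rational.** Bringing chiral fields to the boundary embeds the left and the right copy of $V$ isometrically in $\mathcal H_{bb}$. Let $R_b$ be the orthogonal projection of the first onto the second. Its matrix elements are the disk correlators of one left-mover and one right-mover. Thus $\mathsf g_bR_b$ is the component of the boundary state in $H_0\otimes\bar H_0$.

Insert arbitrary left-moving currents in the annulus. The closed channel gives a sum of traces over the $H_l$, weighted by the partial trace $D_l$ of $|b'\rangle\langle b|$ over the right-movers. The open channel, transformed by (2.1), gives the same traces weighted by $\sum\mathsf n_{j\gamma}S_{jl}\,\gamma$.

The $H_l$ are irreducible and inequivalent, so the two weights are equal. For $l=0$ this says
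$$\mathsf g_b\mathsf g_{b'}\,R_b^\dagger R_{b'}=\sum\mathsf n_{j\gamma}S_{j0}\,\gamma\qquad\text{on }V. \tag{3.2}$$
Evaluating on the vacuum shows that $R_b^\dagger R_{b'}$ is an average over $K_{bb'}$ with positive weights.

For $b=b'$ we obtain $\|R_bv\|=\|v\|$ exactly when $v\in V^K$. Such a field coincides on the boundary with a right-moving field. So $b$ preserves the rational algebra $V^K$.

**Step 4: the bulk is a right orbifold.** We can now apply (R) to the graded algebra
$$A=\mathcal H_{bb}=\bigoplus_{g\in K}A_g .$$
Its untwisted part $A_1$ is a simple algebra in the category of $V$-modules. It defines an ADE model $\mathcal T$ and a node of the Dynkin diagram.

The product $A_gA_{g^{-1}}$ is a non-zero ideal of $A_1$, hence all of $A_1$. So the $A_g$ are invertible $A_1$-bimodules, that is, symmetries of $\mathcal T$. They fix the left currents and rotate the right currents by their twist. By (O),
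$$SU(2)_k\cong\mathcal T/K ,$$
through an isomorphism that fixes the left currents. The brane $b$ is the image of the node.

The Verlinde lines of $SU(2)_k$ take A-branes to sums of A-branes, and B-branes to sums of B-branes. Fusing with these lines and taking summands connects the images of all the nodes. It is therefore enough to identify the image of one node of our choice.

By (ADE), each $g\in K$ acts on $\mathcal T$ as a right rotation times a diagram automorphism. There are three cases.

* **Type E.** The automorphism is trivial or is right multiplication by $-1$. Twisting by $K$ then changes only the right-movers. The left-moving module $H_1$ is absent from $E_6$, $E_7$ and $E_8$, and hence from $\mathcal T/K$. It occurs in $SU(2)_k$, so this case is impossible.

* **Type A, and type D with $k\neq4$.** Choose an end node, on the long leg in type D. The component $A_g$ consists of the strings between this brane and its image under $g$. It is $H_0^\gamma$ in type A and $H_0^\gamma\oplus H_0^{-\gamma}$ in type D, for a lift $\gamma$ of $g$.

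* **Type $D_4$, at $k=4$.** All $h_j$ lie in $\frac1{24}\mathbb Z$. An element of order three, with $\theta=2/3$, would have twisted sector spins in $-\frac49+\frac1{24}\mathbb Z$. These never lie in $\frac13\mathbb Z$, which violates level matching. So the image of $K$ in $S_3$ has order at most two and fixes an end node. For this node again $A_g=H_0^\gamma\oplus H_0^{-\gamma}$.

In all possible cases we have arrived at $A=\bigoplus_{\gamma\in F}H_0^\gamma$. The set $F\subset SU(2)$ is a group, because operator products do not vanish. By (R) and (O), $SU(2)_k$ is isomorphic to the right orbifold $S^3/F$, and our brane corresponds to a pointlike A-brane there. In particular $|F|$ divides $k$.

**Step 5: the group $F$.** The theory $S^3/F$ must contain a state with left-moving module $H_1$ and right-moving weight $h_1$. This state lies in some $H_1\otimes\bar H_1^\gamma$, with $\gamma\in F$ conjugate to $t(2a/k)$ for an integer $0\le a\le k/2$.

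If $a=0$, the doublet has an $F$-invariant vector, so $F=1$.

Suppose $a\ge1$. A state of $H_1$ at grade $d$ has $|m|\le2d+1$. After the flow its weight is $h_1+d+a(m+a)/k$. This equals $h_1$ only if
$$kd=-a(m+a)\le a(2d+1-a)\le kd-a(a-1).$$
Hence $a=1$. Then $\gamma$ has order $k$, and $F=\mathbb Z_k$.

An automorphism of $SU(2)_k$ that fixes the left currents is a right translation, by (ADE). Up to such a translation, the isomorphism of Step 4 is therefore the identity if $F=1$, and T-duality if $F=\mathbb Z_k$. *Every elementary Casimir brane of $SU(2)_k$ is thus an A-brane or a B-brane.*

**Step 6: passing to $S^3/\Gamma$.** The group $K$ is trivial for an A-brane. For a B-brane it is the image of $\mathbb Z_k$ in $SO(3)$, which is non-trivial as $k\ge3$. By Step 2, branes with the same $\iota$ have the same type.

By Step 3, a B-brane glues exactly one left current to a right current, and this pair determines its fibration and its fibre. For two B-branes with the same $\iota$, equation (3.2) shows that $R_b^\dagger R_{b'}$ is isometric on $V^{K'}$. The right current glued at $b'$ is therefore also glued at $b$, so the two fibrations agree.

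By (O), an elementary Casimir brane of $S^3/\Gamma$ lifts to a $\Gamma$-orbit of Casimir branes with a common $\iota$. This orbit consists of A-branes, or of B-branes of one $\Gamma$-invariant fibration.

Conversely, all these orbits satisfy (1.1). For an A-brane, $\iota(W)$ is the right-moving copy of $W$. For a B-brane it is that copy with the sign of the $U(1)$ current reversed and the parafermions unchanged. This field is invariant under the normalizer of the $U(1)$, and hence under $\Gamma$.

## 4 Boundary states and annuli

It remains to resolve the stabilizers. For $h\in SU(2)$ define
$$X_{jj'}(h)=\sum_lN_{jj'}^l\,\chi_l^h(q),\qquad Y(h)=\sum_{l\ \mathrm{even}}(-1)^{l/2}\chi_l^h(q).$$

**A-type branes.** The Cardy state centred at $g$ is
$$|j,g\rangle=\sum_l\frac{S_{jl}}{\sqrt{S_{0l}}}\;g_L|l\rangle\!\rangle ,$$
and the only identification is $|j,-g\rangle=|k-j,g\rangle$.

A non-trivial $\gamma\in\Gamma$ has no fixed point. It can therefore stabilize this brane only if $j=k/2$ and $\gamma(g)=-g$. Then $\gamma^2$ fixes $g$, so $\gamma^2=1$ and $\gamma=-1$. The only fixed points are thus those of the $SO(3)$ model, whose resolution is known [19, 3].

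Summing over images gives
$$|A;j,g\rangle=\frac1{\sqrt{|\Gamma|}}\sum_{\gamma\in\Gamma}|j,\gamma(g)\rangle . \tag{4.1}$$
For $j=k/2$ and $|\Gamma|$ even, this is the sum over $\psi=\pm1$ of
$$|A;\tfrac k2,g,\psi\rangle=\frac1{2\sqrt{|\Gamma|}}\sum_{\gamma\in\Gamma}\Big(|\tfrac k2,\gamma(g)\rangle+\psi\,\varepsilon(\gamma)\big(\tfrac{k+2}2\big)^{1/4}\gamma(g)_L|\tfrac k2\rangle\!\rangle_{\rm tw}\Big). \tag{4.2}$$
The last block lies in the sector twisted by $-1$, and we have used (2.4).

Equation (2.1) gives the annuli
$$\mathcal Z=\sum_{\gamma\in\Gamma}X_{jj'}\big(g^{-1}\gamma(g')\big),\qquad
\mathcal Z_{\psi\psi'}=\frac14\sum_{\gamma\in\Gamma}\big(X_{\frac k2\frac k2}+\psi\psi'\varepsilon(\gamma)\,Y\big)\big(g^{-1}\gamma(g')\big). \tag{4.3}$$
Here and below, the amplitude with only one split brane is half the unsplit amplitude. In the split cases $\gamma$ and $-\gamma$ contribute equally, so the multiplicities are non-negative integers.

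**B-type branes on one fibre.** Choose the complex structure on $\mathbb C^2$ so that the fibres lie in complex lines. Then $\Gamma$ consists of linear and antilinear maps. An antilinear map that preserves a fibre reflects it and so has a fixed point. Hence $\Gamma_\ell$ is linear. It acts freely on the circle $\ell$, so it is cyclic.

The stabilizer of a B-brane on $\ell$ lies in $\Gamma_\ell$. By (O), the branes of $S^3/\Gamma$ on $\ell$ are therefore induced, one to one, from those of $S^3/\Gamma_\ell=L(n,p)$ on $\ell=\{z_2=0\}$.

The B-type gluing requires $\bar m=-m$ and $(l,\bar\nu)\sim(l,\nu)$. By (2.2) and (2.3), there are two families of boundary blocks $|l,\nu,m\rangle\!\rangle$, indexed by $s\in\mathbb Z$ and lying in the sector $\gamma^s$:
$$\begin{aligned}
&\text{(I)}&&m=rs,&&\nu=prs,&&l\equiv\nu \bmod 2;\\
&\text{(II)}&&m=rs-\tfrac k2,&&\nu=prs-\tfrac k2,&&l=\tfrac k2 .
\end{aligned}$$
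Family II survives the projection exactly when $pk/2\equiv0 \bmod n$, that is, when $r$ is even.

The boundary fields of the $j=0$ B-brane on $S^3$ are simple currents of $PF\otimes U(1)$. The same then holds for their $\Gamma_\ell$-invariant subalgebra. After the reversal $\bar m\to-\bar m$, the theory is thus a simple current construction, and the formula of [4], derived in [20], applies.

For a label $\rho$ with stabilizer of order $f\le2$ in the simple current group $\mathcal G$, this formula gives a block $\mu$ the coefficient
$$\frac{\sqrt{|\mathcal G|}}{f}\,\frac{S_{\mu\rho}}{\sqrt{S_{0\mu}}},\qquad S_{(l\nu m),(j\nu'm')}=\frac1kS_{lj}\,e^{i\pi(\nu\nu'-mm')/k}.$$
On family II, $S_{\mu\rho}$ is replaced by $\psi/k$ times a phase if $f=2$, and by zero if $f=1$.

The group $\mathcal G$ consists of the differences $(\bar\nu-\nu,\,-\bar m-m)=(2Q+2rs,\,-2P)$ allowed by (2.3). So $|\mathcal G|=kr$. Also $f=2$ exactly when $j=k/2$ and $r$ is even.

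Take $\rho=(j,-j,-j)$ and apply the left rotation $e^{i\varphi m}$. We obtain
$$|\ell;j,\varphi\rangle=\sqrt r\,\sum_{\rm I}\frac{S_{jl}}{\sqrt{S_{0l}}}\,e^{i\varphi m+i\pi j(m-\nu)/k}\,|l,\nu,m\rangle\!\rangle , \tag{4.4}$$
$$|\ell;\tfrac k2,\varphi,\psi\rangle=\frac12\Big(|\ell;\tfrac k2,\varphi\rangle+\psi\sqrt r\,\big(\tfrac{k+2}2\big)^{1/4}\sum_{\rm II}e^{i\varphi m}\,|\tfrac k2,\nu,m\rangle\!\rangle\Big), \tag{4.5}$$
with fixed phases absorbed into the blocks. Other values of $\nu',m'$ give phases linear in $s$, and so only change $\varphi$ and $\psi$. The Wilson line is $e^{ir\varphi}$.

The corresponding boundary states in $S^3/\Gamma$ are
$$|B;\ell,\dots\rangle=\frac1{\sqrt{n|\Gamma|}}\sum_{\gamma\in\Gamma}\gamma\,|\ell;\dots\rangle . \tag{4.6}$$
This completes the proof of the theorem. $\square$

**Annuli on one fibre.** In the overlap of two states (4.4), the parafermion characters transform with the kernel $(2k)^{-1/2}S_{ll'}e^{i\pi\nu\nu'/k}$, summed over all allowed pairs $(l',\nu')$. The sum over $l$ is the Verlinde formula.

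The sum over $s$ is a Gaussian sum with weight $\tilde q^{ks^2/4n^2}/\eta$. Its Poisson resummation gives a factor $n\sqrt{2/k}$, which cancels the remaining prefactor $r(2k)^{-1/2}$. The result is
$$\mathcal Z_\ell=\sum_{l=0}^k\ \sum_{\substack{\nu\in\mathbb Z_{2k}\\ \nu\equiv l\ (2)}}\ \sum_\mu N_{jj'}^l\;\chi^{PF}_{l,\nu}(q)\,\frac{q^{(\mu+k(\varphi'-\varphi)/\pi)^2/4k}}{\eta(q)}, \tag{4.7}$$
where $\mu$ runs over the integers congruent to $p\nu+(1-p)(j'-j)$ modulo $2n$.

For family II the Gaussian is centred at $s=n/2$. Writing $\mu=p\nu+2na$, the same computation produces the sign $(-1)^{l/2+(p-1)\nu/2+na}$. The amplitude between two split branes is therefore (4.7) with
$$N^l_{jj'}\ \longrightarrow\ \tfrac14N^l_{\frac k2\frac k2}\big(1+\psi\psi'(-1)^{(l-\nu+\mu)/2}\big). \tag{4.8}$$
Field identification pairs equal terms, so the multiplicities are again integers.

**The dual group.** Let $\Gamma_0\subset\Gamma$ be the subgroup of scalars. Put
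$$n_0=|\Gamma_0|,\qquad r_0=k/n_0,\qquad\alpha=n/n_0 .$$
For $p=1$, reversing $\bar m$ turns (4.4) and (4.5) into (4.1) and (4.2). So the B-branes of $S^3/\Gamma_0$ carry the labels of the A-branes of $S^3/\mathbb Z_{r_0}$. These are $j$, a point $u\in\ell$ with phase $e^{i\varphi}$, and possibly $\psi$.

The part of (4.4) or (4.5) in the $\Gamma_0$-twisted sectors consists of the terms with $\alpha\mid s$. It equals $\alpha^{-1/2}$ times such a brane of $S^3/\Gamma_0$.

An element $\gamma\in\Gamma$ permutes the fibres and intertwines the left translations. It must therefore act on $u$ by a map $\hat\gamma$ that equals $\gamma$ up to a constant phase.

* If $\gamma$ is linear, with eigenvalue $\lambda$, the $j=0$ branes on the corresponding eigenline are invariant. This gives $\hat\gamma=\lambda^{-1}\gamma$ modulo $\mathbb Z_{r_0}$.
* If antilinear elements exist, pick one, $\gamma_1$. A constant rephasing of $u$ achieves $\hat\gamma_1=\gamma_1$, and the remaining $\hat\gamma$ follow by multiplication.

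Let $\hat\Gamma$ be the group of all $\zeta\hat\gamma$ with $\zeta^{r_0}=1$. Its order is $k|\Gamma|/n_0^2$.

For $r_0$ even, this group multiplies $\psi$ by the character
$$\hat\varepsilon(\zeta\hat\gamma)=\zeta^{k/2}\,\varepsilon(\gamma). \tag{4.9}$$
The first factor is (2.4) for $S^3/\mathbb Z_{r_0}$. If $|\Gamma|$ is odd, $\gamma$ cannot exchange the two split branes on its eigenline, in agreement with $\varepsilon=1$. If $|\Gamma|$ is even, family II contains a block with $m=\bar m=0$ in the sector twisted by $-1$. This block is invariant under both $U(1)$ rotations and under the diagonal Weyl reflection. The sign acquired by $\psi$ is then exactly (2.4).

**Annuli between all B-branes of a fibration.** By (4.6), the amplitude between branes on $\ell$ and $\ell'$ is $(nn')^{-1/2}$ times the sum over $\gamma\in\Gamma$ of the overlaps of $|\ell;\dots\rangle$ with $\gamma|\ell';\dots\rangle$.

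If $\gamma\ell'\neq\ell$, only the $\Gamma_0$-twisted sectors contribute. Indeed, a non-scalar unitary map preserves two lines only if they are orthogonal. In that case one brane imposes $P=0$ and the other $Q=0$, so $m=0$. The blocks with $m=0$ have $s=0$ or $s=n/2$, and the corresponding twists are the scalars $\pm1$.

Each such overlap is therefore $(\alpha\alpha')^{-1/2}$ times an amplitude (4.3) of $S^3/\mathbb Z_{r_0}$. Choose $\ell=\ell'$ whenever the two fibres lie in one orbit. Summing over $\gamma$ gives
$$\boxed{\ \mathcal Z=\delta_{\ell\ell'}\,\mathcal Z_\ell+\frac1{\alpha\alpha'}\sum_{\substack{h\in\hat\Gamma\\ h\ell'\ne\ell}}X_{jj'}\big(u^{-1}h(u')\big)\ } \tag{4.10}$$
For two split branes, one uses (4.8) and replaces $X$ by $\frac14(X+\psi\psi'\hat\varepsilon(h)Y)$.

The prefactor does not spoil integrality. The stabilizers of $u$ and $u'$ in $\hat\Gamma$ have orders $\alpha$ and $\alpha'$. Their product acts freely on the terms of the sum, because a linear map that fixes two independent vectors is the identity.

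## 5 On the geometry of the B-branes

The vacuum coefficients of (4.1) and (4.6) are
$$\mathsf g_A=\sqrt{|\Gamma|}\,\frac{S_{j0}}{\sqrt{S_{00}}},\qquad\mathsf g_B=\frac{\sqrt k}{n}\,\mathsf g_A ,$$
and half of these for the split branes. With $\alpha'=1$ as the string scale, the fibre $\ell/\Gamma_\ell$ has length $2\pi\sqrt k/n$. For $j=0$ the ratio $\mathsf g_B/\mathsf g_A$ is thus the mass of a D-string on this fibre in units of the D-particle mass.

The Hopf fibration descends to a Seifert fibration of $S^3/\Gamma$, whose exceptional fibres are those with $\alpha>1$. Summing (4.4) over the $\alpha$ values $\varphi+2\pi a/r_0$ projects onto $\alpha\mid s$. A brane on a generic fibre therefore breaks into $\alpha$ fractional branes when it reaches an exceptional fibre.

In the dual description the exceptional fibres are the fixed circles of $\hat\Gamma$. The topological side of T-duality for Seifert fibrations is treated in [21].

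**Non-abelian subgroups of $SU(2)$.** These are the quotients asked about in [3]. As $\Gamma$ acts from the left, every Hopf fibration is invariant, and $\Gamma_0=\{\pm1\}$. Each fibration has three exceptional fibres:

| $\Gamma$ | order | $\alpha$ on the exceptional fibres |
|---|---|---|
| binary dihedral | $4d$ | $2,\,2,\,d$ |
| binary tetrahedral | $24$ | $2,\,3,\,3$ |
| binary octahedral | $48$ | $2,\,3,\,4$ |
| binary icosahedral | $120$ | $2,\,3,\,5$ |

The A-branes with $j=k/2$ always split. The B-branes with $j=k/2$ split when $k/2\alpha$ is even. This fails only on the two fibres with $\alpha=2$ of a binary dihedral quotient with $k\equiv4 \bmod 8$.

For example, the Poincaré sphere exists at the levels $k\in120\,\mathbb Z$. Its dual group is generated by $\Gamma$ and the scalars $\mathbb Z_{k/2}$, and has order $30k$. It carries fractional B-branes with one half, one third and one fifth of the generic mass.
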